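\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem*{theoA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defi}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\ot}{\otimes}
\newcommand{\un}{{\underline n}}
\newcommand{\um}{{\underline m}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Om}{\overline{\Omega}_2}

\begin{document}
\title{Quasi-commutative algebras and sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Davydov's theorem that quasi-commutative monoids are equivalent to
cosimplicial monoids with the covering condition. It rests on one elementary lemma about sorting
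words, and uses neither braided categories nor vines.
\end{abstract}

\tableofcontents

\section{Introduction}

The general associative law says that all ways of multiplying a string of factors in a monoid agree
\cite{mc}. A quasi-commutative monoid $A$ also has a Yang-Baxter operator $R$, which exchanges
neighbouring factors. Davydov \cite{da} showed that such a structure amounts to a cosimplicial monoid
with first component $A$ in which certain {\em covering maps} are invertible, and that three
components already suffice. He obtains the cosimplicial monoid from the free braided monoidal
category on a commutative monoid. This relies on the description of its morphisms (the vines of
\cite{la}) by braids and order preserving maps, and on tensor products of monoids in a braided
category. For the converse he verifies the axioms for $R$ by six separate diagrams.

Here we derive the theorem from a general associative law for quasi-commutative monoids. Label tensor
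factors by the letters $1,\dots,n$. Let the unit insert a letter, let the multiplication merge two
equal letters, and let $R$ replace $ji$ by $ij$ when $i\le j$. The law says that {\em all ways of
turning a given word into $12\dots n$ yield the same morphism}. Its proof is a short induction in
which each axiom for $R$ is used once. The multiplication of $A^{\ot n}$, its unit, the cosimplicial
maps and the covering maps are all such sortings, so the identities among them need no computation.
Conversely, in a cosimplicial monoid with invertible covering maps a single formula computes all
sortings into $12\dots n$. It gives the six axioms together. It also shows that the two constructions
are mutually inverse, which is left implicit in \cite{da}. The proof uses only the definitions. The
braided and nearly commutative versions follow by changing the condition $i\le j$, and the
reformulation in terms of trees is deduced in the appendix.

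The theorems are Davydov's, as are the formula for $R$ and the idea of checking its axioms by
cancelling a covering map. The work closest to our method is Kozen's \cite[Section 4]{ko}. He shows by
a confluence argument that monads and Beck's distributive laws \cite{be} are characterised by
uniqueness of rewriting; this corresponds to $n\le2$, with exchanges for $i<j$ only. The monoid
$A^{\ot n}$ is an instance of the iterated twisted products of \cite{jlpv,ch,le}. In place of
confluence we use van der Waerden's device of acting on normal forms \cite{vdw}, and the actions which
appear form a braided module in the sense of Lebed \cite{le}. What we add is the direct induction for
all $n$, together with the observation that allowing $i=j$ makes sortings stable under order
preserving changes of labels. This observation produces the whole cosimplicial structure.

\section{Monoids and cosimplicial complexes}

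This section fixes notation. As in \cite{da}, monoidal categories are taken to be strict. We work in
one such category $\cC$, with unit object ${\bf 1}$, and write $I$ for identity morphisms.

\subsection{Monoids in monoidal categories}

The multiplication and the unit of any monoid $M$ are denoted by $\mu:M\ot M\to M$ and
$\iota:{\bf 1}\to M$. For $f:X\to M$ and $g:Y\to M$ put
$$f\cdot g=\mu(f\ot g):X\ot Y\to M.$$
This product is associative with unit $\iota$. A homomorphism $h$ of monoids satisfies
$h(f\cdot g)=hf\cdot hg$ and $h\iota=\iota$.

\subsection{The covering condition}

Let $[n]=\{1,\dots,n\}$. A {\em cosimplicial complex of monoids} $A^*$ consists of monoids $A^n$,
$n\ge1$, and homomorphisms $A^f:A^m\to A^n$ depending functorially on order preserving maps
$f:[m]\to[n]$. A {\em length 3 truncated} complex has these data for $m,n\le3$. Taking only injective
order preserving maps gives {\em semi-cosimplicial} complexes, and taking all maps gives
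{\em symmetric} ones.

\begin{defi}
A {\em covering map} is a product
$$A^{f_1}\cdot\ldots\cdot A^{f_k}:A^{n_1}\ot\dots\ot A^{n_k}\to A^n,$$
where the $f_i:[n_i]\to[n]$ are order preserving injections whose images partition $[n]$. The
{\em covering condition} asks that all covering maps be invertible.
\end{defi}

We write $|w|$ for the length of a word $w$, $\emptyset$ for the empty word, $\un$ for the word
$12\dots n$, and $f(w)$ for the result of applying a map $f$ to each letter of $w$. Let
$e_i:A^1\to A^n$ be the homomorphism induced by $1\mapsto i$. For a word $w=i_1\dots i_k$ in the
alphabet $[n]$ put $e_w=e_{i_1}\cdot\ldots\cdot e_{i_k}:(A^1)^{\ot k}\to A^n$. Then
\begin{equation}\label{e}
e_\emptyset=\iota,\qquad e_u\cdot e_v=e_{uv},\qquad A^fe_w=e_{f(w)}.
\end{equation}
If each letter of $[n]$ occurs exactly once in $w$, then $e_w$ is a covering map.

\section{Braided and quasi-commutative monoids}

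\subsection{Sorting words}

\begin{defi}
A {\em braided monoid} is a monoid $A$ with an automorphism $R$ of the object $A\ot A$ such that
\begin{gather}
R(\iota\ot I)=I\ot\iota,\qquad R(I\ot\iota)=\iota\ot I,\label{ide}\\
R(I\ot\mu)=(\mu\ot I)(I\ot R)(R\ot I),\label{mur}\\
R(\mu\ot I)=(I\ot\mu)(R\ot I)(I\ot R),\label{mul}\\
(R\ot I)(I\ot R)(R\ot I)=(I\ot R)(R\ot I)(I\ot R).\label{yb}
\end{gather}
It is {\em quasi-commutative} if also
\begin{equation}\label{com}
\mu R=\mu,
\end{equation}
and {\em nearly commutative} if furthermore $R^2=I$. Morphisms of these structures are homomorphisms
$h$ of monoids with $(h\ot h)R=R(h\ot h)$.
\end{defi}

\begin{defi}
Let $A$ be a monoid with any morphism $R:A\ot A\to A\ot A$, and let $u,v$ be words in $[n]$. A
{\em sorting} $u\to v$ is a morphism $A^{\ot|u|}\to A^{\ot|v|}$ of $\cC$ which can be built from the
identities $w\to w$ and the {\em rules}
\begin{equation}\label{rules}
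\iota:\emptyset\to i,\qquad \mu:ii\to i,\qquad R:ji\to ij\quad(i\le j)
\end{equation}
by composition (along matching words) and tensor product (which concatenates words).
\end{defi}

An order preserving map $f:[m]\to[n]$ takes rules to rules. So a sorting $u\to v$ is also a sorting
$f(u)\to f(v)$.

\begin{lem}\label{sort}
If $A$ is quasi-commutative, every word $w$ in $[n]$ has exactly one sorting $s_w:w\to\un$. It is
invertible if each letter of $[n]$ occurs exactly once in $w$.
\end{lem}

\begin{proof}
To obtain a sorting, order the letters by $R$, merge repeated letters by $\mu$, and insert missing
letters by $\iota$. If each letter occurs exactly once, only the invertible $R$ is needed.

For uniqueness we let the letters act on $A^{\ot n}$. Write $f'=I\ot f$ and omit identity factors on
the right. Thus (\ref{mur}), (\ref{mul}) and (\ref{yb}) read
$$R\mu'=\mu R'R,\qquad R\mu=\mu'RR',\qquad RR'R=R'RR',$$
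and functoriality of $\ot$ gives $\mu f''=f'\mu$ and $Rf''=f''R$. For $i\le n$ define
$\lambda_i:A\ot A^{\ot n}\to A^{\ot n}$ by
$$\lambda_1=\mu,\qquad \lambda_{i+1}=\lambda_i'R.$$
So $\lambda_i$ carries the new factor to the $i$-th place and multiplies it in. We claim that these
maps respect the rules:
\begin{equation}\label{act}
\lambda_i\iota=I,\qquad \lambda_i\mu=\lambda_i\lambda_i',\qquad
\lambda_i\lambda_j'R=\lambda_j\lambda_i'\quad(i\le j).
\end{equation}
We use induction on $i$. For $i=1$ the first two equations are monoid axioms. The third is, for $j=1$
and for $j=k+1$ respectively,
$$\mu\mu'R=\mu\mu R\overset{(\ref{com})}{=}\mu\mu=\mu\mu',\qquad
\mu\lambda_k''R'R=\lambda_k'\mu R'R\overset{(\ref{mur})}{=}\lambda_k'R\mu'.$$
For the induction step note that
$\lambda_{i+1}\lambda_{j+1}'=\lambda_i'R\lambda_j''R'=(\lambda_i\lambda_j')'RR'$ for all $i,j$. Hence,
for $i\le j$,
\begin{align*}
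\lambda_{i+1}\iota&=\lambda_i'R\iota\overset{(\ref{ide})}{=}(\lambda_i\iota)'=I,\\
\lambda_{i+1}\mu&=\lambda_i'R\mu\overset{(\ref{mul})}{=}(\lambda_i\mu)'RR'
=\lambda_{i+1}\lambda_{i+1}',\\
\lambda_{i+1}\lambda_{j+1}'R&=(\lambda_i\lambda_j')'RR'R
\overset{(\ref{yb})}{=}(\lambda_i\lambda_j'R)'RR'=\lambda_{j+1}\lambda_{i+1}'.
\end{align*}
This proves (\ref{act}).

Extend the action to words by $\lambda_\emptyset=I$ and $\lambda_{uv}=\lambda_u(I\ot\lambda_v)$, so
that $\lambda_w:A^{\ot|w|}\ot A^{\ot n}\to A^{\ot n}$. By (\ref{act}), the equation
$\lambda_v(r\ot I)=\lambda_u$ holds when $r:u\to v$ is a rule. It is preserved by composition and
tensor product, so it holds for all sortings.

Finally we act on the units. From $R(I\ot\iota)=\iota\ot I$ and $\mu(I\ot\iota)=I$ we get
$\lambda_i(I\ot\iota^{\ot i})=\iota^{\ot(i-1)}\ot I$. Using this for $i=n,\dots,1$ in turn gives
$\lambda_\un(I\ot\iota^{\ot n})=I$. So any sorting $r:w\to\un$ satisfies
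$$r=\lambda_\un(r\ot\iota^{\ot n})=\lambda_w(I\ot\iota^{\ot n}),$$
and the right side does not depend on $r$.
\end{proof}

\subsection{Main results}

\begin{theo}[\cite{da}]\label{main}
Let $A$ be an object of a monoidal category. It is equivalent to give
\newline
i) a quasi-commutative monoid structure on $A$;
\newline
ii) a cosimplicial complex of monoids with the covering condition and with $A^1=A$;
\newline
iii) a length 3 truncated complex with the same properties.
\newline
More precisely, truncation and the assignment $A^*\mapsto(A^1,\,e_{12}^{-1}e_{21})$ are equivalences
of categories. Under them the structures i) correspond bijectively to the complexes ii), or iii),
taken up to isomorphisms which are the identity on $A$.
\end{theo}

\begin{proof}
i)$\Rightarrow$ii). Define a complex $A^{\ot*}$ as follows. Its $n$-th component is $A^{\ot n}$, with
multiplication $s_{\un\,\un}$ and unit $s_\emptyset$. For an order preserving $f:[m]\to[n]$ put
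$A^f=s_{f(\um)}$. Lemma \ref{sort} gives
\begin{equation}\label{s}
I=s_\un,\qquad s_u\cdot s_v=s_{uv},\qquad A^fs_w=s_{f(w)},
\end{equation}
because in each equation both sides sort the same word. (In the last one, $s_w:w\to\um$ is read as a
sorting $f(w)\to f(\um)$.)

Everything now follows from (\ref{s}). Both sides of the associative law equal $s_{\un\,\un\,\un}$,
and $s_\emptyset\cdot I=I=I\cdot s_\emptyset$. The map $A^f$ is a homomorphism, since
$A^fs_\emptyset=s_\emptyset$ and $A^fs_{\um\,\um}=s_{f(\um)f(\um)}=A^f\cdot A^f$. We have $A^{\id}=I$
and $A^gA^f=s_{gf(\um)}=A^{gf}$. A covering map equals $s_w$ for the word
$w=f_1(\underline{n_1})\dots f_k(\underline{n_k})$, in which each letter occurs exactly once, so it is
invertible.

ii)$\Rightarrow$iii). Discard the components of degree greater than 3.

iii)$\Rightarrow$i). Let $A^*$ be a complex with the covering condition, truncated or not. The maps
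$e_{12},e_{21}:A\ot A\to A^2$ are invertible, and hence so is $R=e_{12}^{-1}e_{21}$. In every
component $A^n$ we have
\begin{equation}\label{key}
e_v\,r=e_u\qquad\mbox{for each sorting }r:u\to v.
\end{equation}
Indeed, this equation is preserved by composition and tensor product, so it suffices to consider the
rules. For $\iota$ and $\mu$ it says that $e_i$ is a homomorphism. For $R:ji\to ij$ it results from
applying $A^f$ to $e_{12}R=e_{21}$, where $f(1)=i$ and $f(2)=j$.

Thus every sorting $w\to\un$ equals $e_\un^{-1}e_w$. But the two sides of each axiom are sortings of
one word into $\un$, with $n\le3$:
$$\begin{array}{c|l|l}
\mbox{axiom}&\mbox{left side}&\mbox{right side}\\ \hline
(\ref{ide})&1\to21\to12&1\to12\\
(\ref{ide})&2\to21\to12&2\to12\\
(\ref{mur})&211\to21\to12&211\to121\to112\to12\\
(\ref{mul})&221\to21\to12&221\to212\to122\to12\\
(\ref{yb})&321\to231\to213\to123&321\to312\to132\to123\\
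(\ref{com})&11\to11\to1&11\to1
\end{array}$$
So $(A,R)$ is quasi-commutative.

The constructions are mutually inverse. The first component of $A^{\ot*}$ is the monoid $A$, and in
this complex $e_w=s_w$ by (\ref{s}). So $e_{12}=I$ and $e_{21}=R$, and we recover $R$. If instead we
start from $A^*$, then (\ref{key}) gives $e_\un s_w=e_w$. For $w=\emptyset$, $\un\,\un$ and $f(\um)$
this reads, by (\ref{e}),
$$e_\un s_\emptyset=\iota,\qquad e_\un s_{\un\,\un}=e_\un\cdot e_\un,\qquad
e_\un s_{f(\um)}=A^fe_\um.$$
So the maps $e_\un:A^{\ot n}\to A^n$ form an isomorphism of complexes, equal to $I$ for $n=1$.

It remains to consider morphisms. A morphism $h$ of quasi-commutative monoids intertwines the rules,
so the $h^{\ot n}$ form a morphism of complexes. A morphism $h^*$ of complexes satisfies
$h^ne_w=e_w(h^1)^{\ot|w|}$. For $w=12,21$ this shows that $h^1$ respects $R$, and for $w=\un$ it shows
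that the isomorphism above is natural.
\end{proof}

The two companion theorems of \cite{da} come from varying the condition $i\le j$ in (\ref{rules}).

\begin{theo}
Theorem \ref{main} remains true with braided monoids in i) and semi-cosimplicial complexes in ii) and
iii).
\end{theo}

\begin{proof}
Allow the rule $R:ji\to ij$ only for $i<j$. These rules still sort every word, and order preserving
injections preserve them. The induction for (\ref{act}) now avoids the case $i=j=1$, which was the
only use of (\ref{com}). In the other direction, the map $f$ in the proof of (\ref{key}) is now
injective, and all rows of the table except the last use only the restricted rules. The rest of the
proof is unchanged.
\end{proof}

\begin{theo}
Theorem \ref{main} remains true with nearly commutative monoids in i) and symmetric complexes in ii)
and iii).
\end{theo}

\begin{proof}
Allow the rule $R:ji\to ij$ for all $i,j$, so that all maps preserve the rules. If $R^2=I$, composing
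the last equation of (\ref{act}) with $R$ extends it to $i>j$, and Lemma \ref{sort} persists. In a
symmetric complex the proof of (\ref{key}) applies to all $i,j$, and the sorting $12\to21\to12$ gives
$R^2=I$. The rest of the proof is unchanged.
\end{proof}

\begin{rem}
In \cite{da} symmetric complexes are described through actions of the symmetric groups on the monoids
$A^n$, compatible with the cosimplicial maps, so that $\pi e_i=e_{\pi(i)}$. Under the covering
condition this agrees with our definition. Indeed, any map $f:[m]\to[n]$ is a permutation followed by
an order preserving map, so there is a homomorphism $A^f$ with $A^fe_i=e_{f(i)}$ for all $i$. It is
unique because $e_\um$ is invertible, and is therefore functorial in $f$.

One may also admit a component of degree 0. The covering condition for the empty family then says that
$\iota:{\bf 1}\to A^0$ is invertible, and the proofs apply as they stand.
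\end{rem}

\begin{rem}\label{few}
To prove $A^*\cong A^{\ot*}$ we inverted only $e_{21}$ and the maps $e_\un$. Their invertibility
therefore implies the whole covering condition.
\end{rem}

\section{An example}

We illustrate the notation with the first example of \cite{da}. For a group $G$ let $G^n$ be the
direct product of $n$ copies of $G$. For an order preserving $f:[m]\to[n]$ let the $j$-th coordinate
of $G^f(x_1,\dots,x_m)$ be $x_k$, where $k$ is the number of $i$ with $f(i)\le j$ and $x_0=1$. This is
a cosimplicial complex of monoids in sets, and $e_i(x)=(1,\dots,1,x,\dots,x)$ has its first $x$ in
the $i$-th place. The maps
$$e_\un(x_1,\dots,x_n)=(x_1,\ x_1x_2,\ \dots,\ x_1\cdots x_n),\qquad e_{21}(x,y)=(y,xy)$$
are bijective, so the covering condition holds by Remark \ref{few}. The resulting quasi-commutative
structure on $G$ is $R(x,y)=(y,y^{-1}xy)$.

\subsection*{Appendix A. Trees and the free braided category on a commutative monoid}

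Here we deduce the categorical form of Theorem \ref{main} given in \cite{da}. A pruned tree of height
2 (see \cite{ba}) is determined by a possibly empty list $(n_1,\dots,n_k)$ of positive integers, the
numbers of leaves on its branches. A morphism maps branches to branches, preserving their order, and
maps the leaves of each branch to the leaves of its image, again preserving order. Concatenation makes
these trees a strict monoidal category $\Om$. The class $\cQ$ of morphisms bijective on leaves contains
the identities and is closed under $\ot$. So the localisation $\cL=\Om[\cQ^{-1}]$ is strict monoidal,
and strict monoidal functors inverting $\cQ$ descend to it.

\begin{theoA}[\cite{da}]
The category $\Om[\cQ^{-1}]$ is monoidally equivalent to the free braided monoidal category on a
commutative monoid.
\end{theoA}

\begin{proof}
Let $\cV$ be the strict monoidal category presented by an object $V$, morphisms
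$\mu,\iota,R,R^{-1}$, and the axioms of a quasi-commutative monoid. We first check that $\cV$ is the
free category in question, by the argument familiar from the braid category \cite{js}. Let $c_{m,n}$
be the composite of $mn$ copies of $R$ which moves $m$ factors across the next $n$. The hexagon
identities hold by functoriality of $\ot$. They reduce naturality of $c$ to the case of one generating
morphism and one copy of $V$, where it is (\ref{ide})--(\ref{yb}). So $\cV$ is braided, and $V$ is
commutative by (\ref{com}). Conversely, a commutative monoid $A$ in a braided category satisfies these
axioms with $R=c_{A,A}$, by naturality of the braiding. Hence it is the image of $V$ under a unique
braided strict monoidal functor.

In $\Om$ a morphism $(n_1,\dots,n_k)\to(n)$ is a list $(f_1,\dots,f_k)$ of order preserving maps
$f_i:[n_i]\to[n]$. Every morphism is uniquely a tensor product of such lists, and composition is
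substitution:
$$(f_i)_i\circ\bigotimes_i(g_{ij})_j=(f_ig_{ij})_{i,j}.$$
So the objects $S^n=(n)$ form a cosimplicial complex of monoids, with multiplication $(\id,\id)$, unit
the empty list, and $S^f=(f)$. We have $(f_1,\dots,f_k)=S^{f_1}\cdot\ldots\cdot S^{f_k}$, and $\cQ$
consists of the tensor products of covering maps of $S^*$.

Now apply Theorem \ref{main} twice. In $\cV$ it gives the complex $V^{\ot*}$. The assignment
$(f_1,\dots,f_k)\mapsto V^{f_1}\cdot\ldots\cdot V^{f_k}$ respects substitution, because the $V^f$ are
homomorphisms, and it inverts $\cQ$. So it defines a strict monoidal functor $F:\cL\to\cV$ taking
$S^*$ to $V^{\ot*}$. In $\cL$ the complex $S^*$ satisfies the covering condition, so $S^1$ is
quasi-commutative. This defines a strict monoidal functor $G:\cV\to\cL$ with $G(V)=S^1$.

The functor $FG$ fixes $\mu$, $\iota$ and $R=e_{12}^{-1}e_{21}$, so it is the identity. The functor
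$GF$ takes $S^*$ to $(S^1)^{\ot*}$, which is isomorphic to $S^*$ by the maps $e_\un$. The
multiplications, units and cosimplicial maps of $S^*$ generate $\Om$. Hence the tensor products of the
$e_\un$ are natural for all morphisms of $\Om$, and so also for the inverses of those in $\cQ$. They
form a monoidal isomorphism from $GF$ to the identity.
\end{proof}

\end{document}
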